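\documentclass[10pt]{amsart}

\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\bfM}{\mathbf{M}}
\newcommand{\bfH}{\mathbf{H}}
\newcommand{\frso}{\mathfrak{so}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\pr}{\mathrm{pr}}
\renewcommand{\ge}{\geqslant}

\newtheorem{defn}{Definition}[section]
\newtheorem{prop}[defn]{Proposition}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[defn]{Remark}
\numberwithin{equation}{section}

\title[K\"ahler classes and Andr\'e motives]{K\"ahler classes and Andr\'e motives of projective hyperk\"ahler manifolds}
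\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Soldatenkov's theorem that having an abelian Andr\'e motive is a deformation
invariant of projective hyperk\"ahler manifolds. Like the earlier proofs, it applies when $b_2\ge 4$.
Using the local Torelli theorem and the openness of the K\"ahler condition, we join any two projective
members of a deformation class by a chain of smooth projective families. Along such a chain the
classical Kuga--Satake construction and Andr\'e's original deformation principle suffice.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper concerns the behaviour of Andr\'e motives under deformations of hyperk\"ahler manifolds.
A compact K\"ahler manifold is called hyperk\"ahler here if it is simply connected and its holomorphic
two-forms are the multiples of one symplectic form. Our aim is to deduce the main theorem of \cite{So1}
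from the local deformation theory of these manifolds.

\subsection{Abelian motives and deformations}
An Andr\'e motive \cite{A1} is abelian if it lies in the Tannakian category generated by the motives of
abelian varieties. The motive of every projective hyperk\"ahler manifold is expected to be abelian.
Andr\'e proved this for K3 surfaces, and for the degree two part when $b_2\ge 4$, see \cite{A1}, \cite{A2}.
Schlickewei \cite{Sc} treated manifolds of ${\rm K3}^{[n]}$ type.

Two hyperk\"ahler manifolds are deformation equivalent when both occur in a smooth proper family of
hyperk\"ahler manifolds over a connected complex analytic space. The other members of the family need
not be projective. The following theorem is due to Soldatenkov \cite[Theorem 1.1]{So1}. A second proof
was given by Floccari, Fu and Zhang \cite[Corollary 7.1]{FFZ}.

\begin{thm}\label{thm_main}
Suppose that two projective hyperk\"ahler manifolds with $b_2\ge 4$ are deformation equivalent.
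If one of them has an abelian Andr\'e motive, then so does the other.
\end{thm}

One always has $b_2\ge 3$, and no example with $b_2=3$ is known. The hypothesis $b_2\ge 4$ is not printed
in \cite[Theorem 1.1]{So1}, but it is used there: Case 3 of the proof picks a vector of negative square in
a quadratic space of signature $(3,b_2-3)$. It is stated explicitly in \cite{FFZ} and in Soldatenkov's
later version \cite[Theorem 4.2]{So2}. Thus we prove the theorem in the same generality as these papers.
Like them, we do not settle the hypothetical case $b_2=3$, see Remark \ref{rem_three}.

\subsection{Chains of projective families}
Both earlier proofs transport motivated classes along families. Andr\'e's deformation principle
allows this along a \emph{projective family}, by which we mean a smooth projective morphism of algebraic
varieties whose base is non-singular, connected and quasi-projective. The difficulty is that a deformation
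equivalence supplies no such family.

In \cite{So1} the connecting families are built from curves in quotients of period domains. This takes the
global Torelli theorem, the surjectivity of the period map, the projectivity criterion, a study of
inseparable points of the moduli space, and the degeneration results of \cite{KLSV}. The resulting families
need not be projective, so the deformation principle must then be extended to Moishezon total spaces.
The proof in \cite{FFZ} relies on the same families. We avoid all of these steps.

\begin{defn}
Consider the smallest equivalence relation on isomorphism classes of projective hyperk\"ahler manifolds
under which any two fibres of a projective family of hyperk\"ahler manifolds are equivalent.
We call equivalent manifolds linked, and write $X\sim X'$.
\end{defn}

\begin{thm}\label{thm_chain}
Deformation equivalent projective hyperk\"ahler manifolds with $b_2\ge 4$ are linked.
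\end{thm}

The closest earlier result is due to Floccari \cite{Fl}, who constructed chains of polarized deformations
when $b_2>6$. To prove Theorem \ref{thm_chain} we work in the space of pairs consisting of a complex structure
and a K\"ahler class. The pairs with rational K\"ahler class are dense in it, and any two of them close to a
given pair can be joined using three polarizations. All three stay close to one K\"ahler class, so their
ampleness is automatic. The idea of changing the polarization at a period orthogonal to a plane of signature
$(1,1)$ is taken from Case 2 of the proof in \cite{So1}, and the density of projective deformations goes back
to Fujiki, see \cite[Theorem 3.5]{Hu}. What we add is that the change can be made locally in the space of pairs.

It then remains to prove Theorem \ref{thm_main} for the fibres of one projective family. Here we keep the
strategy of \cite{So1}, which descends from \cite{D} and \cite{A2}: embed the cohomology into that of abelian
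varieties, and deform the embedding. As in \cite{KSV} and \cite{FFZ}, the embedding comes from the
Looijenga--Lunts--Verbitsky action. Any equivariant embedding into a sum of tensor powers of the Clifford algebra
will do, and its monodromy orbit is finite for a classical Hodge-theoretic reason. Hence we need neither the
generalized Kuga--Satake construction of \cite{KSV}, nor the results on the mapping class group used in
\cite{So1}, nor the defect groups of \cite{FFZ}.

\subsection{Absolute Hodge classes}
As in \cite{So1}, the theorem has a consequence for Hodge classes.

\begin{cor}
Let $X$ be a projective hyperk\"ahler manifold with $b_2\ge 4$ whose deformation class contains a projective
manifold with abelian motive. Then every Hodge class on every power of $X$ is absolute.
\end{cor}
\begin{proof}
The powers of $X$ have abelian motives by Theorem \ref{thm_main}. Their Hodge classes are therefore
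motivated (Theorem \ref{thm_andre} below), and motivated classes are absolute by \cite{A1}.
\end{proof}

Each known deformation class contains such a manifold, see \cite[section 4]{So1} and \cite{FFZ}. Those papers
also apply the theorem to the Mumford--Tate conjecture. That conjecture has since been obtained for all
hyperk\"ahler varieties by other methods in the preprints \cite{TZ} and \cite{IZ}.

\subsection{Organization of the paper}
Section \ref{sec_mot} states the facts about motives that we use. Section \ref{sec_ks} deals with a single
projective family, the outcome being Proposition \ref{prop_family}. Section \ref{sec_chain} contains the
local argument, Lemma \ref{lem_switch}, and ends with the proofs of both theorems.

\section{Motivated classes in projective families}\label{sec_mot}

All varieties are defined over $\bbC$. Cohomology has rational coefficients unless indicated otherwise,
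and we omit Tate twists when speaking of cohomology classes.

\subsection{Andr\'e motives}
Andr\'e motives form a semi-simple Tannakian category, in which morphisms are given by motivated cohomology
classes on products of varieties. The Betti realization is exact and faithful. The motive of a
non-singular projective variety $Y$ decomposes as $\bfM(Y)=\bigoplus_k\bfH^k(Y)$, where $\bfH^k(Y)$ has
realization $H^k(Y)$, see \cite[Th\'eor\`eme 0.4 and section 4]{A1}. The class of abelian motives is closed under
direct sums, tensor products, Tate twists and passage to submotives.

\begin{thm}[{\cite[Th\'eor\`emes 0.5, 0.6.2 and section 6]{A1}}]\label{thm_andre}\
\begin{enumerate}
\item If $\bfM(Y)$ is abelian, then every Hodge class on $Y$ is motivated.
\item Let $\pi\colon\YY\to S$ be a projective family. A global section of $R^{2p}\pi_*\bbQ$ that is
motivated at one point of $S$ is motivated at every point.
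\end{enumerate}
\end{thm}

\subsection{Multivalued Hodge classes}
Given a projective family $\pi\colon\YY\to S$, we write $\tilde S$ for the universal covering of $S$,
and $Y_s$ for the fibre over the image of $s\in\tilde S$. Parallel transport identifies the groups $H^k(Y_s)$,
$s\in\tilde S$, with one vector space. The finiteness argument in the next proof is standard.

\begin{lem}\label{lem_multi}
Suppose that some fibre of a projective family $\pi\colon\YY\to S$ has an abelian motive. Let $\xi$ be a
rational class of degree $2p$ that has type $(p,p)$ on $Y_s$ for all $s\in\tilde S$. Then $\xi$ is motivated
on $Y_s$ for all $s\in\tilde S$.
\end{lem}
\begin{proof}
The classes $\xi$ satisfying the hypothesis form a finite-dimensional $\bbQ$-vector space $E$, which is stable
under $\pi_1(S)$. The action preserves the lattice of integral classes in $E$. It also preserves a polarization
of the variation of Hodge structures $R^{2p}\pi_*\bbQ$, and this form is definite on $E$, because $E$ consists
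of real $(p,p)$-classes. So $\pi_1(S)$ acts on $E$ through a finite group. After base change to a connected
finite \'etale covering of $S$, which is again quasi-projective, $\xi$ becomes a global section.
It is motivated at one point by part (1) of Theorem \ref{thm_andre}, and everywhere by part (2).
\end{proof}

\section{Hyperk\"ahler manifolds and the Kuga--Satake construction}\label{sec_ks}

\subsection{Cohomology of hyperk\"ahler manifolds}
Let $X$ be a hyperk\"ahler manifold of dimension $2n$, and put $V=H^2(X)$. The Beauville--Bogomolov--Fujiki
form $q$ on $V$ has signature $(3,b_2-3)$, is positive on K\"ahler classes, and is preserved by parallel
transport, see \cite[section 8]{Be}. The Weil operator $W\in\frso(V,q)_\bbR$ is defined to act on
$H^{2,0}(X)$, $H^{1,1}(X)$ and $H^{0,2}(X)$ by $2i$, $0$ and $-2i$ respectively.

\begin{thm}[{\cite{Ve}, \cite[section 4]{LL}; see also \cite[section 2]{GKLR}}]\label{thm_llv}
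The $\bbQ$-Lie algebra $\frso(V,q)$ acts on each $H^k(X)$, compatibly with parallel transport in families of
hyperk\"ahler manifolds, in such a way that $W$ acts on $H^{a,b}(X)$ by $i(a-b)$.
\end{thm}

\subsection{The Kuga--Satake family}\label{subsec_ks}
Let $\XX\to S$ be a projective family of hyperk\"ahler manifolds. Identify all $H^2(X_s)$, $s\in\tilde S$,
with $V$, and let $V_h\subset V$ be the orthogonal complement of the class $h$ of a relatively ample line bundle.
Let $C$ be the even Clifford algebra of $(V_h,q)$. The $\bbQ$-group $G=\Spin(V_h,q)$ acts faithfully on $C$
by left multiplication.

The Weil operator $W_s$ of $X_s$ annihilates $h$, so it lies in $\frso(V_h,q)_\bbR=\mathrm{Lie}(G)_\bbR$.
If $e_1,e_2$ are real orthonormal vectors such that $e_1+ie_2$ spans $H^{2,0}(X_s)$, then $W_s$ acts on $C_\bbR$
as left multiplication by $e_1e_2$. This is the complex structure of Kuga and Satake. Deligne's relative form of
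their construction, applied to the polarized variation with fibre $V_h$, gives the following.

\begin{thm}[{\cite[sections 3--5]{D}; see also \cite[section 5]{A2}}]\label{thm_ks}
After replacing $S$ by a connected finite \'etale covering, there are a projective family of abelian
varieties $\cA\to S$ and identifications $H^1(A_s)=C$ for $s\in\tilde S$, compatible with parallel transport,
such that $W_s$ acts on $H^{1,0}(A_s)$ by $i$ and on $H^{0,1}(A_s)$ by $-i$.
\end{thm}

Note that this statement involves only the second cohomology of the fibres, and says nothing about motives.

\subsection{Motives in a projective family}

\begin{prop}\label{prop_family}
Let $\XX\to S$ be a projective family of hyperk\"ahler manifolds with $b_2\ge 4$.
If one fibre has an abelian motive, then all fibres do.
\end{prop}
\begin{proof}
We use the notation of section \ref{subsec_ks} and pass to the covering from Theorem \ref{thm_ks}.
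Fix $k$, and identify all $H^k(X_s)$, $s\in\tilde S$, with one space $H$. Since $\dim V_h\ge 3$, the group $G$
is semi-simple and simply connected. The action of $\mathrm{Lie}(G)\subset\frso(V,q)$ from Theorem \ref{thm_llv}
therefore makes $H$ a representation of $G$, independent of $s$.

As $G$ is reductive and $C$ is faithful, every finite-dimensional representation of $G$ embeds into a finite
direct sum of tensor products of copies of $C$ and $C^*$, see \cite[I, Proposition 3.1]{DMOS}. The duals can be
omitted, because $G$ has no non-trivial characters and so $C^*\simeq\Lambda^{\dim C-1}C$. Hence there are finitely
many non-zero $G$-equivariant maps
$$
\varphi_j\colon H\to C^{\otimes m_j},\qquad \bigcap\nolimits_j\ker\varphi_j=0.
$$

Let $\varphi\colon H\to C^{\otimes m}$ be one of them. For $s\in\tilde S$ view $C^{\otimes m}$ as the K\"unneth
summand $H^1(A_s)^{\otimes m}$ of $H^m(A_s^m)$. On both the source and the target of $\varphi$, the operator $W_s$
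acts on the component of type $(a,b)$ by $i(a-b)$. Since $\varphi$ is non-zero and commutes with $W_s$, the number
$r=(m-k)/2$ is an integer, and $\varphi$ is a morphism of Hodge structures
$$
H^k(X_s)\to H^m(A_s^m)(r).
$$
By Poincar\'e duality, $\varphi$ is thus a rational class of type $(2n+r,2n+r)$ on $X_s\times A_s^m$, for every
$s\in\tilde S$. These products are the fibres of a projective family over $S$, and one of them has an abelian motive.
By Lemma \ref{lem_multi}, the class $\varphi$ is motivated for every $s$.

It follows that for every $s$ the maps $\varphi_j$ define a morphism of motives
$$
\bfH^k(X_s)\to\bigoplus\nolimits_j\bfH^{m_j}(A_s^{m_j})(r_j),\qquad r_j=(m_j-k)/2.
$$
Its realization is injective, so it is a monomorphism, and $\bfH^k(X_s)$ is abelian. This holds for all $k$.
\end{proof}

\section{Constructing chains of projective families}\label{sec_chain}

\subsection{Local deformation theory}\label{sec_local}
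Let $X$ be a hyperk\"ahler manifold, not necessarily projective. Its Kuranishi space is smooth. We take the
base of the Kuranishi family $\XX\to B$ to be a sufficiently small ball, and identify $H^2(X_t)$ with $V=H^2(X)$
for all $t\in B$. We use the following classical facts, for which we refer to \cite{Ku}, \cite[Theorem 15]{KS},
\cite[section 8]{Be} and \cite[section 1]{Hu}.

\begin{enumerate}
\item[(D1)] All $X_t$ are hyperk\"ahler. More generally, if a smooth proper family of K\"ahler manifolds
over a connected base has one hyperk\"ahler fibre, then all its fibres are hyperk\"ahler.
\item[(D2)] The family $\XX\to B$ is complete at every $t\in B$: every deformation of $X_t$ is, near its central
fibre, a pull-back of $\XX$.
\item[(D3)] (Local Torelli theorem.) Let $\sigma_t$ be a symplectic form on $X_t$. The map
$t\mapsto\langle\mathrm{Re}\,\sigma_t,\mathrm{Im}\,\sigma_t\rangle$ identifies $B$ with an open subset of the
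Grassmannian of oriented two-dimensional subspaces of $V_\bbR$. \emph{From now on we regard each $t\in B$ as such a plane.}
It is positive definite, and $t^\perp=H^{1,1}(X_t,\bbR)$ has signature $(1,b_2-3)$.
\item[(D4)] For an integral class $h$ with $q(h)>0$, the set $\{t\in B\mid t\perp h\}$ is a smooth complex
hypersurface or is empty. Locally over this hypersurface, the restriction of $\XX$ carries a line bundle whose first
Chern class on each fibre is $h$.
\item[(D5)] (Kodaira--Spencer stability.) Every K\"ahler class on $X_t$ extends to a continuous family of
K\"ahler classes on the nearby fibres.
\end{enumerate}

Consider the space of pairs
$$
\KK=\{(t,\omega)\in B\times V_\bbR\mid \omega\text{ is a K\"ahler class on }X_t\}.
$$
It is \emph{open} in the vector bundle over $B$ with fibres $t^\perp$. Indeed, given $(t,\omega)\in\KK$, write $\omega$
as a sum of K\"ahler classes that form a basis of $t^\perp$. By (D5) they extend to a local frame of K\"ahler classes,
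and the positive linear combinations of this frame fill a neighbourhood of $(t,\omega)$. The space $\KK$ is also
\emph{connected}, since $\KK\to B$ is an open surjection with convex fibres.

We call a point $(t,h)\in\KK$ rational if $h\in V$. By Kodaira's embedding theorem, $X_t$ is projective exactly when
some rational point lies over $t$.

\subsection{Keeping the polarization}
For $h\in V$ put $B_h=\{t\in B\mid (t,h)\in\KK\}$.

\begin{lem}\label{lem_hilb}
If $s$ and $t$ lie in a connected subset of $B_h$, then $X_s\sim X_t$.
\end{lem}
\begin{proof}
It is enough to fix $t\in B_h$ and treat all $s\in B_h$ close to $t$. Rescale $h$ to be integral. Since $\KK$ is open,
$B_h$ is open in the hypersurface from (D4). So over a small ball $\Delta\subset B_h$ around $t$ there is a line bundle
$\LL$ of class $h$, and it is ample on the fibres. After shrinking $\Delta$, a power of $\LL$ embeds $\XX|_\Delta$ into
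$\bbP^N\times\Delta$. This gives a holomorphic map from $\Delta$ to the Hilbert scheme of $\bbP^N$. Its image lies in
one connected component $Z$ of the open subset parametrizing smooth subvarieties, and by (D1) all the varieties
parametrized by $Z$ are hyperk\"ahler.

Pulling back the universal family to a resolution of an irreducible component of $Z$, we obtain a projective family.
Hence the fibres over each irreducible component are linked. As $Z$ is connected, all fibres over $Z$ are linked.
\end{proof}

\subsection{Changing the polarization}
When the span of $u\in V_\bbR$, or of $u,v\in V_\bbR$, is non-degenerate, we denote by $\pr_u$, respectively $\pr_{u,v}$,
the orthogonal projection of $V_\bbR$ onto the orthogonal complement of that span. We apply these maps to oriented planes
on which they are injective.

\begin{lem}\label{lem_switch}
The rational points are dense in $\KK$. If $b_2\ge 4$, then each point of $\KK$ has an open neighbourhood such that
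$X_{t_1}\sim X_{t_2}$ for any two rational points $(t_1,h_1)$, $(t_2,h_2)$ in it.
\end{lem}
\begin{proof}
Fix $(t_0,\omega)\in\KK$. The plane $\pr_u(t)$ is defined and depends continuously on $(t,u)$ near $(t_0,\omega)$ in
$B\times V_\bbR$. It is orthogonal to $u$, and $\pr_\omega(t_0)=t_0$. By (D3) and the openness of $\KK$, there are
a connected open neighbourhood $T\subset B$ of $t_0$ and an open neighbourhood $U\subset V_\bbR$ of $\omega$ such that
$$
(\pr_u(t),u)\in\KK\quad\text{for all }t\in T,\ u\in U.
$$
As $h\in U\cap V$ tends to $\omega$, the rational points $(\pr_h(t_0),h)$ tend to $(t_0,\omega)$. This proves density.

For $h\in U\cap V$, the set $\pr_h(T)$ is a connected subset of $B_h$, and it contains every plane of $T$ that is
orthogonal to $h$. Lemma \ref{lem_hilb} gives the implication
\begin{equation}\label{eqn_move}
h\in U\cap V,\quad s,t\in T,\quad s\perp h,\quad t\perp h\qquad\Longrightarrow\qquad X_s\sim X_t.
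\end{equation}

Now let $b_2\ge 4$. Then $\dim t_0^\perp\ge 2$, so we can choose $\omega'\in U\cap t_0^\perp$ not proportional
to $\omega$. Since $q(\omega)>0$ and $t_0^\perp$ has signature $(1,b_2-3)$, the span of $\omega$ and $\omega'$ has
signature $(1,1)$. Therefore $\pr_{u,v}(t_0)$ is defined and continuous for $(u,v)$ near $(\omega,\omega')$, and
$\pr_{\omega,\omega'}(t_0)=t_0$. We can thus find an open neighbourhood $U_0\subset U$ of $\omega$ and a class
$h'\in U\cap V$ close to $\omega'$ such that
$$
\pr_{u,h'}(t_0)\in T\quad\text{for all }u\in U_0.
$$

Let $(t_1,h_1)$ and $(t_2,h_2)$ be rational points of $\KK\cap(T\times U_0)$. For $j=1,2$ the plane
$s_j=\pr_{h_j,h'}(t_0)$ lies in $T$ and is orthogonal to both $h_j$ and $h'$. Applying (\ref{eqn_move}) to $h_1$, $h'$
and $h_2$ in turn, we get
$$
X_{t_1}\sim X_{s_1}\sim X_{s_2}\sim X_{t_2}.
$$
So $\KK\cap(T\times U_0)$ is the required neighbourhood.
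\end{proof}

\begin{cor}\label{cor_local}
Assume that $b_2\ge 4$. The points $t$ with $X_t$ projective are dense in $B$, and all projective fibres of
$\XX\to B$ are linked.
\end{cor}
\begin{proof}
The first claim follows from the density of rational points in $\KK$. By Lemma \ref{lem_switch}, the rational points
sufficiently close to any given $x\in\KK$ determine a single $\sim$-class, and this class is a locally constant
function of $x$. It is constant because $\KK$ is connected. Its value at a rational point $(t,h)$ is the class of $X_t$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm_chain} and \ref{thm_main}}
For a hyperk\"ahler manifold $X$ with $b_2\ge 4$, let $c(X)$ be the $\sim$-class of the projective fibres of its
Kuranishi family $\XX\to B$, given by Corollary \ref{cor_local}. Let $t\in B$. Any Kuranishi family of $X_t$ has
projective fibres arbitrarily close to the central one, and by (D2) those that are close enough are also fibres of $\XX$.
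This shows that $c(X)$ does not depend on the choice of $B$, and that $c(X_t)=c(X)$ for all $t\in B$.

By (D2) again, $c$ is locally constant in every smooth proper family of hyperk\"ahler manifolds with $b_2\ge 4$. So it
takes the same value on deformation equivalent manifolds. If $X$ is projective, then $c(X)$ is the class of $X$ itself.
This proves Theorem \ref{thm_chain}.

By Proposition \ref{prop_family}, a manifold with $b_2\ge 4$ that is linked to one with an abelian motive has an
abelian motive. Hence Theorem \ref{thm_main} follows from Theorem \ref{thm_chain}. \qed

\begin{rem}\label{rem_three}
If a hyperk\"ahler manifold with $b_2=3$ exists, then the conclusion of Theorem \ref{thm_chain} fails for its
deformation class. Indeed, $h^{1,1}=1$ in this case, so a projective member has a unique primitive ample class $h$,
and $q(h)$ is the same for linked manifolds. By the first paragraph of the proof of Lemma \ref{lem_switch}, infinitely
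many primitive vectors of $H^2(X,\bbZ)$ are ample on some fibre of the Kuranishi family. Their squares are unbounded,
because $q$ is now positive definite. So the analogue of Theorem \ref{thm_main} for $b_2=3$ cannot be reached by
joining the two manifolds through polarized deformations.
\end{rem}

\end{document}
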